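\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}
\newcommand{\la}{\lambda}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\tL}{\tilde\Lambda}
\newcommand{\tD}{\tilde\Delta}
\newcommand{\tX}{\tilde X}
\newcommand{\om}{\omega}
\newcommand{\E}{\mathcal E}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\allowdisplaybreaks

\begin{document}
\begin{center}
{\large\bf Criteria for local solvability and stability of the inverse Sturm-Liouville\\[0.2cm] problem with spectral parameter in the boundary conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
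\end{center}

\vspace{0.5cm}

{\bf Abstract.} We study the recovery of a complex distribution potential and of a polynomial boundary condition from a subspectrum, when the second boundary condition contains known entire functions. Chitorkin and Bondarenko gave sufficient conditions for local solvability and stability of this problem. We find conditions that are necessary and sufficient. They involve no basis property, no simplicity and no asymptotics of the eigenvalues, and the resulting estimates are uniform. Sufficiency is proved under a weak bound on the local density of the subspectrum, and a counterexample shows that this bound cannot be dropped. For two-sided stability, we obtain a criterion without it. As an application, we prove uniform local solvability and uniform stability of the non-self-adjoint Hochstadt-Lieberman-type problem.

\medskip

{\bf Keywords:} inverse spectral problems; singular potential; entire functions in the boundary conditions; local solvability; uniform stability; multiple eigenvalues; Hochstadt-Lieberman problem.

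\medskip

{\bf AMS Mathematics Subject Classification (2020):} 34A55 34B07 34B24 34L40 30D15

\section{Introduction}

Let $L$ be the boundary value problem
\begin{gather}\label{eq}
-y''+q(x)y=\la y,\quad x\in(0,\pi),\\ \label{bc}
p_1(\la)y^{[1]}(0)+p_2(\la)y(0)=0,\quad f_1(\la)y^{[1]}(\pi)+f_2(\la)y(\pi)=0.
\end{gather}
Here $q=\sigma'$ with a complex-valued $\sigma\in L_2(0,\pi)$, $y^{[1]}=y'-\sigma y$, the polynomials $p_1,p_2$ are relatively prime, and $f_1,f_2$ are entire functions without common zeros. (A common factor of $f_1,f_2$ only produces eigenvalues independent of $\sigma,p_1,p_2$, and we cancel it.) We ask exactly when $\sigma,p_1,p_2$ can be recovered from a part of the spectrum in such a way that the solution survives small perturbations of the data and obeys a Lipschitz estimate.

Entire functions in a boundary condition give a common form to many partial inverse problems, starting with that of Hochstadt and Lieberman \cite{HL}. This approach is due to Bondarenko \cite{B20a,B20b}, who treated $q\in L_2$ and $y(0)=0$; see \cite{Kuz} for pencils. For the problem \eqref{eq}--\eqref{bc}, Chitorkin and Bondarenko \cite[Theorem~2.4]{CB} proved local solvability and stability under four assumptions. The subspectrum is simple, an associated system of vector functions $\{v_n\}$ is an unconditional basis, the square roots of the eigenvalues lie in a horizontal strip, and $f_1,f_2$ obey two-sided power estimates near them. It is remarked in \cite{CB} that simplicity can be removed by the technique of \cite{B20b}. These assumptions are only sufficient, and the constants depend on the unperturbed problem in an unspecified way.

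Uniform estimates are known for other data. For the classical inverse problems, see \cite{SS,Hr,Bns}. Polynomial boundary conditions are treated in \cite{BC}, where eigenvalues and weight numbers are given and the inverse operator of the main equation is assumed to be bounded. Bondarenko \cite{BHL} proved uniform stability of the Hochstadt-Lieberman problem for real $q\in L_2$ and noted that her method fails in the non-self-adjoint case. Solvability of that problem for real singular potentials was studied in \cite{HM}.

The main result of this paper, Theorem~\ref{thm:main}, replaces the four assumptions of \cite{CB} by necessary and sufficient conditions, and makes both the radius of solvability and the Lipschitz constant uniform. Its sufficiency part requires a bound on the local density of the subspectrum. This bound follows from the basis assumption of \cite{CB} alone, and the criterion is false without it. Theorem~\ref{thm:basis} characterizes two-sided stability with no such restriction. We also show that the sufficient condition for uniqueness in \cite[Theorem~2.3]{CB} is necessary. Our existence results are local: we do not describe all sequences that occur as subspectra.

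As in \cite{B20a,CBm,CB}, we pass through the Cauchy data. As in the works of Horv\'ath \cite{Hor} and of Horv\'ath and Kiss \cite{HK} on integrable potentials, we use the Volterra structure of products of solutions to arrive at a trigonometric system. Instead of perturbing a basis, we then solve an interpolation problem explicitly. The estimates rest on Lemma~\ref{lem:move}, which moves zeros of Paley-Wiener functions by $l_2$-sequences without any separation. For $l_1$-sequences, preservation of completeness is a classical result \cite{AR}.

Section~\ref{sec:main} contains the statements, and Section~\ref{sec:prelim} the tools. Uniqueness is treated in Section~\ref{sec:uniq}, and the main theorem is proved in Section~\ref{sec:stab}. Section~\ref{sec:bases} deals with unconditional bases and with the counterexample. Section~\ref{sec:hl} is devoted to the Hochstadt-Lieberman-type problem.

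We write $\la=\rho^2$, $\tau=\Im\rho$ and $\om=\om(\la)=(1+|\la|)^{1/2}$. The relation $A\asymp B$ means $C^{-1}B\le A\le CB$. A function \emph{vanishes on a sequence} if it has a zero of order at least $m$ at every point that occurs $m$ times in the sequence.

\section{Main results}\label{sec:main}

Fix an integer $p\ge0$. Following \cite{CB}, we normalize the polynomials as follows. If $p=2N+1$, then $p_1$ is monic of degree $N$ and $\deg p_2\le N$. If $p=2N$, then $p_2$ is monic of degree $N$ and $\deg p_1<N$; thus $p=0$ gives the Dirichlet condition. There are $p$ free coefficients, so $X=(\sigma,p_1,p_2)$ is a point of $L_2(0,\pi)\oplus\mathbb C^p$. Let $\mathrm{Res}(p_1,p_2)$ be the resultant, that is, the product of the values taken at the roots of the monic polynomial by the other one. Put
$$
\mathcal M_p=\{X:\mathrm{Res}(p_1,p_2)\ne0\},\qquad \mathcal B_{p,R}=\{X:\|X\|\le R,\ |\mathrm{Res}(p_1,p_2)|\ge1/R\}.
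$$

Equation \eqref{eq} is understood as the system
\begin{equation}\label{sys}
y'=\sigma y+y^{[1]},\qquad (y^{[1]})'=-\sigma y^{[1]}-(\sigma^2+\la)y.
\end{equation}
Let $\varphi(x,\la)$ be its solution with $\varphi(0,\la)=p_1(\la)$, $\varphi^{[1]}(0,\la)=-p_2(\la)$, and let $\Delta_0=\varphi(\pi,\cdot)$, $\Delta_1=\varphi^{[1]}(\pi,\cdot)$. The characteristic function of $L=L(X)$ is $\Delta=f_1\Delta_1+f_2\Delta_0$. A \emph{subspectrum} is a sequence $\Lambda=\{\la_n\}_{n\ge1}$ tending to infinity on which $\Delta$ vanishes.

\begin{ip}\label{ip}
Given $p$, $f_1$, $f_2$ and a subspectrum of $L(X)$, find $X\in\mathcal M_p$.
\end{ip}

Fix $\tX\in\mathcal M_p$ and a subspectrum $\tL=\{\tl_n\}$ of $L(\tX)$. Objects related to $\tX$ carry a tilde. We exclude the trivial case $\tD\equiv0$. Consider the \emph{sine system}
$$
\mathcal S=\Big\{\frac{\partial^{j_n}}{\partial\la^{j_n}}\frac{\sin\rho t}{\rho}\Big|_{\la=\tl_n}\Big\}_{n>p}\subset L_2(0,2\pi),\qquad j_n=\#\{m:p<m<n,\ \tl_m=\tl_n\}.
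$$

\begin{thm}\label{thm:uniq}
The subspectrum $\tL$ determines $\tX$ uniquely if and only if $\mathcal S$ is complete. If the $\tl_n$ are distinct, then the system $\{\tilde v_n\}$ of \cite{CB} is an unconditional basis if and only if $\mathcal S$ is one.
\end{thm}

Put $\om_n=\om(\tl_n)$ and $D_n(a)=\{\la:|\la-\tl_n|<a\om_n\}$. We write a perturbed sequence $\Lambda$ as
$$
\la_n=\tl_n+\om_n\xi_n,\qquad \Omega=\|\xi\|_{l_2}.
$$
Since $|\xi_n|\le|\rho_n-\tilde\rho_n|(2+|\rho_n-\tilde\rho_n|)$, small perturbations in the metric $\|\{\rho_n-\tilde\rho_n\}\|_{l_2}$ of \cite{CB} are covered. If $0\notin\tL$ and $\rho_n$ is the root closest to $\tilde\rho_n$, the two metrics are locally equivalent.

\begin{df}
Inverse Problem~\ref{ip} is \emph{well-posed} at $(\tX,\tL)$ if there are $\varepsilon,C>0$ such that every $\Lambda$ with $\Omega\le\varepsilon$ is a subspectrum of $L(X)$ for exactly one $X\in\mathcal M_p$, and
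\begin{equation}\label{stab}
\|X-\tX\|\le C\Omega.
\end{equation}
\end{df}

If $\mathcal S$ is complete and minimal, then $G(\la)=\prod_n(1-\la/\tl_n)$ is an entire function (see Section~\ref{sec:uniq}; the factor is $\la$ if $\tl_n=0$). Set
$$
G_n(\la)=\frac{\om_nG(\la)}{\la-\tl_n},\qquad H=\frac{\tD}{G},\qquad |f|=\om|f_1|+|f_2|,\qquad \theta(\la)=\frac{|H(\la)|\,\om^pe^{\pi|\tau|}}{|f(\la)|},
$$
and $\|F\|^2=\int_{\mathbb R}|F(\rho^2)|^2(1+\rho^2)^{1-2p}d\rho$. Our criterion consists of three conditions, in which $K\ge1$ is a constant.
\begin{itemize}
\item[(i)] The system $\mathcal S$ is complete and minimal.
\item[(ii)] $\theta(\la)\|G_n\|\le K$ for all $n\ge1$ and $\la\in D_n(1/K)$.
\item[(iii)] $\big\|\sum_nc_n\theta(\tl_n)G_n\big\|\le K\|c\|_{l_2}$ for all finite sequences $c$.
\end{itemize}
The density bound is
\begin{equation}\label{dens}
\sup_{n}\sum_{m}\frac{\om_m^2}{\om_m^2+|\tl_n-\tl_m|^2}\le K.
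\end{equation}
Its general term is at most $C(1+\min_\pm|\tilde\rho_n\pm\tilde\rho_m|)^{-2}$. So \eqref{dens} holds, for instance, if the points $\pm\tilde\rho_n$ lie in a strip and each unit disk contains a bounded number of them.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item If Inverse Problem~\ref{ip} is well-posed at $(\tX,\tL)$, then {\rm(i)--(iii)} hold with some $K$.
\item If {\rm(i)--(iii)} and \eqref{dens} hold, then it is well-posed at $(\tX,\tL)$. For $\tX\in\mathcal B_{p,R}$, the constants $\varepsilon$ and $C$ depend only on $p,R,K$. Moreover, \eqref{stab} holds with $C=C(p,R,K)$ for every $X\in\mathcal M_p$ with $\|X\|\le R$ and every subspectrum of $L(X)$, however large $\Omega$ is.
\end{enumerate}
\end{thm}

For bases, the criterion takes a simple form and \eqref{dens} is not needed as a hypothesis. Put
$$
\nu(\la)=|f(\la)|\,\om^{p-1}e^{\pi|\tau|}(1+|\tau|)^{-1/2},\qquad Q_n(\la)=\frac{\om_n}{\nu(\la)}\bigg|\frac{\tD(\la)}{\la-\tl_n}\bigg|.
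$$

\begin{thm}\label{thm:basis}
\begin{enumerate}
\item Let the $\tl_n$ be distinct and let $\mathcal S$ be an unconditional basis. Then the problem is well-posed at $(\tX,\tL)$ if and only if $Q_n\le C$ on $D_n(a)$, with $a,C>0$ independent of $n$.
\item For an arbitrary subspectrum $\tL$, the problem is well-posed with the two-sided estimate $\|X-\tX\|\asymp\Omega$ if and only if the $\tl_n$ are distinct, $\mathcal S$ is an unconditional basis, and $Q_n\asymp1$ on $D_n(a)$ uniformly in $n$ for some $a>0$.
\end{enumerate}
\end{thm}

Theorem~2.4 of \cite{CB} is a special case of part~1. Indeed, its basis hypothesis is ours by Theorem~\ref{thm:uniq}. Its other hypotheses and Cauchy's estimates give $\nu\asymp\om_n^{\alpha_n+p}$ and $|\tD|\le C\om_n^{\alpha_n+p}$ on $D_n(a)$ for small $a$, so $Q_n\le C$ by the Schwarz lemma. Cancelling a common factor of $f_1,f_2$ does not change $Q_n$.

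\begin{prop}\label{prop:ex}
There exist $\tX$, $f_1$, $f_2$ and $\tL$ that satisfy {\rm(i)--(iii)}, but for which the problem is not well-posed. Thus \eqref{dens} cannot be omitted from Theorem~\ref{thm:main}.
\end{prop}

\section{Preliminaries}\label{sec:prelim}

For an integer $k\ge-1$, let $PW_k^\ell$ be the space of entire functions $g$ of exponential type at most $\ell$ with $\|g\|_k^2=\int_{\mathbb R}|g(\rho)|^2(1+|\rho|^2)^{-k}d\rho<\infty$. Let $E_k^\ell$ consist of the entire functions $F(\la)$ with $F(\rho^2)\in PW_k^\ell$, with the same norm. Put
$$
\E=E_{2p-1}^{2\pi},\qquad \mathcal H_p=E_{p-1}^\pi\oplus E_p^\pi.
$$
The norm of $\E$ is the one used in (ii) and (iii). We need three standard consequences of the Plancherel-P\'olya and Paley-Wiener theorems (see \cite{Lev}).
\begin{itemize}
\item[(P1)] Replacing $\mathbb R$ by another horizontal line gives the same space $PW_k^\ell$ with an equivalent norm. Also, $\|g'\|_k\le C\|g\|_k$.
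\item[(P2)] $E_{2j-1}^\ell$ consists of the functions $P(\la)+\la^j\int_0^\ell w(t)\rho^{-1}\sin\rho t\,dt$, where $P$ is a polynomial of degree less than $j$ and $w\in L_2(0,\ell)$. The norm is equivalent to $|P|+\|w\|_{L_2}$, where $|P|$ is the norm of the vector of coefficients. The same holds for $E_{2j}^\ell$ with $\cos\rho t$ in place of $\rho^{-1}\sin\rho t$.
\item[(P3)] Evaluation at $\la$ has norm $\asymp\om^ke^{\ell|\tau|}(1+|\tau|)^{-1/2}$ on $E_k^\ell$. Each $F\in E_k^\ell$ is $o(\om^ke^{\ell|\tau|})$ as $\la\to\infty$.
\end{itemize}
By (P2), $\mathcal H_p$ is the space of generalized Cauchy data of \cite{CBm,CB}. For $\E$, we denote the quantity in (P3) by $\kappa(\la)=\om^{2p-1}e^{2\pi|\tau|}(1+|\tau|)^{-1/2}$, so that $\theta=|H|\kappa/\nu$. Note that $|\om(\la)-\om(\mu)|\le|\la-\mu|/(\om(\la)+\om(\mu))$. On each disk $D_n(1)$, the functions $\om$, $e^{|\tau|}$ and $\kappa$ are comparable to their values at the center, uniformly in $n$.

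In the next two lemmas, $C$ depends only on $p$.

\begin{lem}\label{lem:div}
If $F\in\E$ vanishes on a finite or infinite sequence $\{\mu_m\}$, then
$$
\sum_m\Big\|\frac{\om(\mu_m)F}{\la-\mu_m}\Big\|^2\le C\|F\|^2.
$$
\end{lem}

\begin{proof}
Put $k=2p-1$, and let $g\in PW_k^{2\pi}$ vanish on $z_1,\dots,z_s$, where $\Im z_m\ge0$. Set $\beta(z)=\prod_m(z-z_m)/(z-\bar z_m+2i)$. The function $g_1=g/\beta$ is entire of type at most $2\pi$. On the line $\Im z=-1$ we have $|\beta|=1$ and
$$
\sum_m\frac{2(1+\Im z_m)}{|z-z_m|^2}\,|g|^2=|\beta'||g|^2=|g'-\beta g_1'||g|\le(|g'|+|g_1'|)|g|.
$$
Integrate over this line with the weight and use (P1). This gives $\sum_m\|g/(z-z_m)\|_k^2\le C\|g\|_k^2$. Zeros in the lower half-plane are treated symmetrically.

Now take $g(z)=F(z^2)$ and the zeros $\pm z_m$, where $z_m^2=\mu_m$. For $|\mu_m|\ge1$, use $\frac{2z_m}{z^2-z_m^2}=\frac1{z-z_m}-\frac1{z+z_m}$. For $|\mu_m|<1$, use $\|g/(z^2-z_m^2)\|_k\le C\|g/(z-z_m)\|_k$, which is the inequality just proved for a single zero.
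\end{proof}

For finitely supported $\xi$, put $b_\xi=\prod_n\frac{\la-\la_n}{\la-\tl_n}$, $G^\xi=b_\xi G$ and $G_n^\xi=\om_nG^\xi/(\la-\la_n)$. We call a sequence a \emph{uniqueness sequence} if no nonzero function of $\E$ vanishes on it.

\begin{lem}\label{lem:move}
Let $\tL$ be any sequence tending to infinity. In {\rm(a)} and {\rm(b)}, let $\xi$ be finitely supported with $\Omega\le1$.
\begin{itemize}
\item[\rm(a)] If $F\in\E$ vanishes on $\tL$, then $\|b_\xi F-F\|\le C\Omega\|F\|$.
\item[\rm(b)] Suppose that $G_n\in\E$ and that the numbers $\gamma_n$ satisfy $\|\sum c_n\gamma_nG_n\|\le K\|c\|$ for all finite $c$. Then $\|\sum c_n\gamma_nG_n^\xi\|\le CK\|c\|$. In particular, $\|G_n^\xi\|\le C\|G_n\|$.
\item[\rm(c)] There is $\varepsilon_0(p)>0$ such that, if $\tL$ is a uniqueness sequence and $\Omega\le\varepsilon_0$, then $\Lambda$ is a uniqueness sequence.
\end{itemize}
\end{lem}

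\begin{proof}
Put $\la_m(t)=\tl_m+t\om_m\xi_m$ for $t\in[0,1]$. Then $\om_m\le2\om(\la_m(t))$.

(a) The function $F_t=b_{t\xi}F$ vanishes on $\{\la_m(t)\}$, and $\partial_tF_t=-\sum_m\xi_m\om_mF_t/(\la-\la_m(t))$. By Lemma~\ref{lem:div}, $\|\partial_tF_t\|\le C\Omega\|F_t\|$. Apply Gronwall's lemma.

(b) Fix a finite set $I$ containing the support of $\xi$, and define $A(t)c=\sum_{n\in I}c_n\gamma_nG_n^{t\xi}$. We use the standard decoupling device (cf.\ \cite{BT}). Let $J$ be a uniformly distributed random subset of $I$. For $n\ne m$, the event $\{n\in J,\ m\notin J\}$ has probability $1/4$. Hence
$$
A'(t)c=-\sum_{n\ne m}c_n\gamma_n\xi_m\frac{\om_mG_n^{t\xi}}{\la-\la_m(t)}=-4\,\mathbb E\sum_{m\in I\setminus J}\xi_m\frac{\om_mA(t)(c1_J)}{\la-\la_m(t)}.
$$
The function $A(t)(c1_J)$ vanishes on $\{\la_m(t)\}_{m\in I\setminus J}$. So Lemma~\ref{lem:div} gives $\|A'(t)\|\le C\Omega\|A(t)\|$, and $\|A(1)\|\le CK$ by Gronwall's lemma.

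(c) Suppose that $F\ne0$ vanishes on $\Lambda$. Move its zeros $\la_1,\dots,\la_N$ to $\tl_1,\dots,\tl_N$. By (a), with the two sequences interchanged, the resulting function $F_N$ satisfies $\|F_N-F\|\le\|F\|/2$ if $\varepsilon_0$ is small. A weak limit point of $\{F_N\}$ is nonzero and vanishes on $\tL$.
\end{proof}

We turn to the differential equation. In the rest of this section, constants depend only on $p$ and $R$. Put $\varphi_0(x,\la)=\rho^{p-1}\cos\rho x$ for odd $p$, and $\varphi_0(x,\la)=-\rho^{p-1}\sin\rho x$ for even $p$. The next lemma is a uniform version of the known representations by transformation operators (cf.\ \cite[Section~3]{CB}).

\begin{lem}\label{lem:as}
For $\|X\|\le R$ and $x\in[0,\pi]$,
$$
\om|\varphi|+|\varphi^{[1]}|\le C\om^pe^{x|\tau|},\qquad \|(\varphi-\varphi_0)(x,\cdot)\|_{p-1}+\|(\varphi^{[1]}-\varphi_0')(x,\cdot)\|_p\le C.
$$
\end{lem}

\begin{proof}
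For $|\rho|\le1$, all the functions are bounded by Gronwall's lemma. For $|\rho|\ge1$, the vector $Y=\rho^{-p}(\rho\varphi,\varphi^{[1]})^T$ satisfies
$$
Y'=(\rho J+\sigma J_1-\rho^{-1}\sigma^2J_2)Y,\quad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\ J_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\ J_2=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
$$
Hence $|Y|'\le(|\tau|+|\sigma|+|\sigma|^2)|Y|$, which gives the first estimate.

Let $\rho$ be real. The vector $Y_0=\rho^{-p}(\rho\varphi_0,\varphi_0')^T$ equals $e^{\rho xJ}Y_0(0)$, and $Y(0)=Y_0(0)+O(1/\rho)$. Put $Z=e^{-\rho xJ}Y$ and $V(x,\rho)=\int_0^x\sigma(t)e^{-2\rho tJ}J_1\,dt$. Then $Z$ is bounded and $Z'=V'Z+O(|\sigma|^2/|\rho|)$. Integrating $V'Z$ by parts, we get
$$
|Y-Y_0|(x)\le C\Big(|\rho|^{-1}+|V(x,\rho)|+\int_0^\pi|V(t,\rho)|\big(|\sigma(t)|+|\sigma(t)|^2\big)dt\Big).
$$
By Plancherel's theorem, $\|V(t,\cdot)\|_{L_2(\mathbb R)}\le C$. Minkowski's inequality now gives the second estimate.
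\end{proof}

Thus the map $\Phi(X)=(\Delta_0-\varphi_0(\pi,\cdot),\Delta_1-\varphi_0'(\pi,\cdot))\in\mathcal H_p$ is bounded on balls. Its value at each $\la$ is holomorphic in $X$, by successive approximations. Hence $\Phi$ is holomorphic, and its first two derivatives are bounded on balls. Define the bounded operator
$$
B_{\tX}\colon\mathcal H_p\to\E,\qquad B_{\tX}(h_0,h_1)=h_1\tD_0-h_0\tD_1.
$$
We write $B=B_{\tX}$ and $W=B(\Phi(X)-\Phi(\tX))=\Delta_1\tD_0-\Delta_0\tD_1$.

\begin{lem}\label{lem:iso}
Let $\tX\in\mathcal B_{p,R}$.
\begin{itemize}
\item[\rm(a)] $\|W\|\asymp\|X-\tX\|$ for $\|X\|\le R+1$.
\item[\rm(b)] $B$ is an isomorphism, and $\|B\|+\|B^{-1}\|\le C$.
\item[\rm(c)] $\om|\tD_0|+|\tD_1|\asymp\om^pe^{\pi|\tau|}$ in the whole plane.
\item[\rm(d)] There is $\delta(p,R)>0$ such that every $h\in\mathcal H_p$ with $\|h\|\le\delta$ equals $\Phi(X)-\Phi(\tX)$ for some $X\in\mathcal M_p$ with $\|X-\tX\|\le C\|h\|$.
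\end{itemize}
\end{lem}

\begin{proof}
(a) By \eqref{sys}, $(\varphi^{[1]}\tilde\varphi-\varphi\tilde\varphi^{[1]})'=-(\sigma-\tilde\sigma)(\varphi\tilde\varphi)'$. Therefore
\begin{equation}\label{WT}
W=T\big(\sigma-\tilde\sigma,\ S(p_1-\tilde p_1,p_2-\tilde p_2)\big),\qquad T(s,P)=P-\int_0^\pi s(x)(\varphi\tilde\varphi)'\,dx.
\end{equation}
Here $S(u_1,u_2)=u_1\tilde p_2-u_2\tilde p_1$ is the Sylvester map from $\mathbb C^p$ to the polynomials $P$ of degree less than $p$. Its determinant is $\pm\mathrm{Res}(\tilde p_1,\tilde p_2)$, so $\|S^{\pm1}\|\le C$.

We have $(\varphi\tilde\varphi)'=\varphi^{[1]}\tilde\varphi+\varphi\tilde\varphi^{[1]}+(\sigma+\tilde\sigma)\varphi\tilde\varphi$ and $(\varphi_0^2)'=(-\la)^p\rho^{-1}\sin2\rho x$. By Lemma~\ref{lem:as}, the difference of these functions lies in $E_{2p-1}^{2x}\subset\E$, and its norm is at most $C(1+|\sigma(x)|+|\tilde\sigma(x)|)$. By (P2), it equals $P_x(\la)+(-\la)^p\int_0^xk(t,x)\rho^{-1}\sin2\rho t\,dt$, where $|P_x|+\|k(\cdot,x)\|_{L_2}$ obeys the same bound. Consequently,
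$$
T(s,P)=P-\int_0^\pi s(x)P_x\,dx-(-\la)^p\int_0^\pi(s+\mathcal Ks)(t)\frac{\sin2\rho t}\rho\,dt,\quad \mathcal Ks(t)=\int_t^\pi k(t,x)s(x)\,dx.
$$
The Volterra operator $\mathcal K$ has Hilbert-Schmidt norm at most $C$, so $\|\mathcal K^n\|\le C^n/\sqrt{n!}$ and $\|(I+\mathcal K)^{-1}\|\le C$. By (P2), $T$ is an isomorphism onto $\E$ with $\|T^{\pm1}\|\le C$. This proves (a).

(b) Differentiating \eqref{WT} at $X=\tX$ for fixed $\la$, we get
\begin{equation}\label{dPhi}
B\,d\Phi(\tX)=T|_{X=\tX}\circ(I\oplus S).
\end{equation}
So $B$ has a right inverse of norm at most $C$. Let $Bh=0$. The functions $\tD_0,\tD_1$ have no common zeros, because $\tilde p_1,\tilde p_2$ have none. Hence $h=g\cdot(\tD_0,\tD_1)$ with an entire $g$. By Lemma~\ref{lem:as} and (P3), $\om|\tD_0|+|\tD_1|\ge C^{-1}\om^pe^{\pi|\tau|}$ for large $\la$, whereas $\om|h_0|+|h_1|=o(\om^pe^{\pi|\tau|})$. Thus $g=0$.

(c) By (b) and (P3), every $F=Bh$ with $\|F\|\le1$ satisfies
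$$
|F(\la)|\le C\om^{p-1}e^{\pi|\tau|}(1+|\tau|)^{-1/2}(\om|\tD_0|+|\tD_1|).
$$
The supremum of the left-hand side over such $F$ is $\asymp\kappa(\la)$. This gives the lower bound, and Lemma~\ref{lem:as} gives the upper one.

(d) By (b) and \eqref{dPhi}, $\|d\Phi(\tX)^{-1}\|\le C$. Since $d^2\Phi$ is bounded on balls, the inverse function theorem applies with uniform constants. For small $\delta$, the resultant stays nonzero.
\end{proof}

Part (d), with constants depending on $\tX$, was proved in \cite{CBm} by another method.

\section{Uniqueness}\label{sec:uniq}

For $h\in\mathcal H_p$, put $f\cdot h=f_1h_1+f_2h_0$ and $\Delta^h=\tD+f\cdot h$. If $h=\Phi(X)-\Phi(\tX)$, then $\Delta^h$ is the characteristic function of $L(X)$. Direct multiplication gives
\begin{equation}\label{key}
\tD_0\Delta^h=f_1Bh+(\tD_0+h_0)\tD,\qquad \tD_1\Delta^h=-f_2Bh+(\tD_1+h_1)\tD.
\end{equation}
Neither $\tD_0,\tD_1$ nor $f_1,f_2$ have common zeros. Therefore,
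\begin{equation}\label{equiv}
\text{$\Delta^h$ vanishes on a subspectrum of $L(\tX)$ if and only if $Bh$ vanishes on it.}
\end{equation}
By (P2), the subspace $\E_0\subset\E$ of functions vanishing on $\tl_1,\dots,\tl_p$ consists of
\begin{equation}\label{E0}
F(\la)=\prod_{n\le p}(\la-\tl_n)\int_0^{2\pi}w(t)\frac{\sin\rho t}\rho\,dt,\qquad w\in L_2(0,2\pi).
\end{equation}
So $\mathcal S$ is complete if and only if $\tL$ is a uniqueness sequence.

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Let $\tL$ be a uniqueness sequence and also a subspectrum of $L(X)$. Then $W=0$ by \eqref{equiv}, and $X=\tX$ by Lemma~\ref{lem:iso}(a). This argument does not use $\tD\not\equiv0$. Conversely, let a nonzero $F\in\E$ vanish on $\tL$. Lemma~\ref{lem:iso}(d) with $h=tB^{-1}F$ and small $t\ne0$ gives $X\ne\tX$, and $\tL$ is a subspectrum of $L(X)$ by \eqref{equiv}.

Let the $\tl_n$ be distinct, and let $\delta_n\in\E^*$ be the evaluation at $\tl_n$. By its definition in \cite[Section~4]{CB}, the vector $\tilde v_n$ represents the functional $h\mapsto(f\cdot h)(\tl_n)$. By \eqref{key}, this is a nonzero multiple of $\delta_n\circ B$. Hence $\{\tilde v_n\}$ is an unconditional basis if and only if $\{\delta_n\}$ is one, that is, if and only if the map $F\mapsto\{F(\tl_n)/\kappa(\tl_n)\}_{n\ge1}$ is an isomorphism of $\E$ onto $l_2$.

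By \eqref{E0}, $\mathcal S$ is an unconditional basis if and only if the same map is an isomorphism of $\E_0$ onto the sequences in $l_2$ whose first $p$ entries are zero. The property for $\E$ clearly implies this. Conversely, if $\mathcal S$ is a basis, then a nonzero function of order at most $1/2$ vanishes at all but one of the $\tl_n$, so $\sum\om_n^{-2}<\infty$. Hence polynomials of degree less than $p$ are mapped into $l_2$. They complement $\E_0$ in $\E$ and take arbitrary values at $\tl_1,\dots,\tl_p$. So the map is an isomorphism of $\E$ onto $l_2$.
\end{proof}

Call a uniqueness sequence \emph{exact} if it ceases to be one when a term is deleted. A zero $\mu$ of $F\in\E$ can be divided out, or replaced by any other point, without leaving $\E$. So exactness does not depend on the deleted term and survives a change of finitely many terms.

Condition (i) is equivalent to exactness of $\tL$. Indeed, under (i), the element biorthogonal to the highest derivative at some point gives, by \eqref{E0}, a nonzero function vanishing on all terms but one. Conversely, let $\tL$ be exact, and let $F\ne0$ vanish on $\{\tl_n\}_{n\ge2}$. Then $(\la-\tl_1)F$ has no zeros besides $\tL$, since an extra zero could be divided out. Its order is at most $1/2$, so it is a constant multiple of $G$ by Hadamard's theorem. Thus $G_n\in\E$, and linear combinations of the functions $G/(\la-\tl_n)^j$ give a system biorthogonal to $\mathcal S$.

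For exact $\tL$, the functions of $\E$ vanishing on all but $s$ given terms form a space of dimension at most $s$. In particular, those vanishing on $\{\tl_m\}_{m\ne n}$ are the multiples of $G_n$.

Finally, let $X$ be close to $\tX$ and $\Delta(\mu)=0$. By \eqref{key}, $|f||W|=(\om|\Delta_0|+|\Delta_1|)|\tD|$ at $\mu$. Applying Lemma~\ref{lem:iso}(c) to $X$, we obtain
\begin{equation}\label{point}
|W(\mu)|\asymp\kappa(\mu)|\tD(\mu)|/\nu(\mu)=\theta(\mu)|G(\mu)|.
\end{equation}

\section{Local solvability and stability}\label{sec:stab}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
By Theorem~\ref{thm:uniq}, $\tL$ is a uniqueness sequence. We may take $\varepsilon$ so small that \eqref{point} applies. Move one term $\tl_n$ to a point $\la_n\in D_n(\varepsilon)$ with $\tD(\la_n)\ne0$. The solution $X$ differs from $\tX$, so $W\ne0$. By \eqref{equiv}, $W$ vanishes on $\{\tl_m\}_{m\ne n}$. Hence (i) holds and $W=cG_n$. Since $|W(\la_n)|=|c||G(\la_n)|/|\xi_n|$, relation \eqref{point} gives $|c|\asymp\theta(\la_n)|\xi_n|$. Thus
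\begin{equation}\label{one}
\theta(\la_n)\|G_n\|\asymp\|X-\tX\|/|\xi_n|,
\end{equation}
and (ii) follows from \eqref{stab} and the continuity of $\theta$.

To prove (iii), fix a finite sequence $c$ and take $\xi=tc$ with small $t>0$. Let $X^t$ be the solution and $h^t=\Phi(X^t)-\Phi(\tX)$. By \eqref{equiv}, the functions $Bh^t$ lie in a fixed finite-dimensional space. So $h^t/t\to h$ along a sequence $t\to0$, and $\|h\|\le C\|c\|$. The function $\Delta^{h^t}-HG^{tc}=f\cdot h^t-H(G^{tc}-G)$ vanishes on the perturbed sequence. Divide it by $t$ and let $t\to0$. By Hurwitz's theorem,
\begin{equation}\label{lin}
f\cdot h+H\sum_nc_nG_n\quad\text{vanishes on }\tL.
\end{equation}
Since $\tD(\tl_n)=0$, we have $(\tD_0,\tD_1)=\beta_n(f_1,-f_2)$ at $\tl_n$ for some number $\beta_n$. By Lemma~\ref{lem:iso}(c), $|\beta_nH(\tl_n)|\asymp\theta(\tl_n)$. Put $F=Bh+\sum c_n\beta_nH(\tl_n)G_n$. Multiply \eqref{lin} by $\tD_0$ and by $\tD_1$. Use \eqref{key} and the fact that $(u-u(\tl_n))G_n$ vanishes on $\tL$ for every entire $u$. We find that $f_1F$ and $f_2F$ vanish on $\tL$. Hence $F=0$, that is,
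\begin{equation}\label{der}
Bh=-\sum_nc_n\beta_nH(\tl_n)G_n.
\end{equation}
As $c$ is arbitrary and $\|h\|\le C\|c\|$, this gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
All constants in this proof depend only on $p,R,K$.

\textbf{Step 1. Clusters.} If $\tl_m\in D_n(1)$, then $\om_n\le2\om_m$ and the $m$-th term in \eqref{dens} is at least $1/5$. So $D_n(1)$ contains at most $M=\lfloor5K\rfloor$ terms of $\tL$. Let $0<\eta\le(10MK)^{-1}$. Split the indices into \emph{clusters} $I$ according to the connected components of $\bigcup_nD_n(2\eta)$, and put $U_I=\bigcup_{n\in I}D_n(\eta)$, $U=\bigcup_IU_I$.

Consider a chain of at most $M$ steps between intersecting disks $D_m(2\eta)$, starting from the index $n$. Each step changes $\om_m$ by less than $2\eta$. So $\om_m\le2\om_n$ along the chain, and all its centers lie in $D_n(8M\eta)\subset D_n(1)$. Hence a cluster cannot have $M+1$ elements, and
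$$
U_I\subset D_n(10M\eta)\subset D_n(1/K),\qquad n\in I.
$$

\textbf{Step 2. A scalar form of the equation.} The constants in this step do not depend on $\eta$. For $n\in I$ and $\la\in U_I$, (P3) gives $|G|\le C\eta\kappa\|G_n\|$. By (ii),
\begin{equation}\label{small}
|\tD|=\theta\nu|G|/\kappa\le C\eta\,|f|\,\om^{p-1}e^{\pi|\tau|}\quad\text{on }U_I.
\end{equation}
By Lemma~\ref{lem:iso}(c) and Cauchy's estimates, for small $\eta$ at least one of the relations $\om|\tD_0|\asymp\om^pe^{\pi|\tau|}$ and $|\tD_1|\asymp\om^pe^{\pi|\tau|}$ holds throughout $U_I$. Choose one for each cluster. In the first case, \eqref{small} gives $|f_2|=|\tD-f_1\tD_1|/|\tD_0|\le C\eta|f|+C\om|f_1|$, so $\om|f_1|\asymp|f|$ for small $\eta$. In the second case, we similarly get $|f_2|\asymp|f|$. Fix such an $\eta$, and define on $U_I$, respectively,
$$
\psi=\frac{H\tD_0}{f_1},\quad\mathcal Nh=\frac{h_0}{\tD_0}\qquad\text{or}\qquad\psi=-\frac{H\tD_1}{f_2},\quad\mathcal Nh=\frac{h_1}{\tD_1}.
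$$
These functions are holomorphic in $U$, and $|\psi|\asymp\theta$, $\sup_U|\mathcal Nh|\le C\|h\|$. By \eqref{key}, $\Delta^h$ has the same zeros in $U$, with multiplicities, as
\begin{equation}\label{scalar}
Bh+G\psi\,(1+\mathcal Nh).
\end{equation}

\textbf{Step 3. Interpolation.} Let $\xi$ be finitely supported with $\Omega\le\varepsilon\le\eta/4$. For a bounded holomorphic function $g$ on $U$, the function $\psi g/b_\xi$ has finitely many poles. Let $\mathcal Ig$ be $G^\xi$ times the sum of its principal parts. Then $\mathcal Ig\in\E$, and $\mathcal Ig-G\psi g$ is $G^\xi$ times a holomorphic function in $U$, so it vanishes on $\Lambda$. We claim that, for small $\varepsilon$,
\begin{equation}\label{int}
\|\mathcal Ig\|\le C\Omega\sup\nolimits_U|g|.
\end{equation}

Let $\sup_U|g|=1$. If $\la\in D_n(\eta)$, $n\in I$ and $m\notin I$, then $|\la-\tl_m|\ge\frac12|\tl_n-\tl_m|\ge\eta\om_m$. So \eqref{dens} gives $\sum_{m\notin I}\om_m|\xi_m|/|\la-\tl_m|\le C\Omega$. For small $\varepsilon$, the product $b^I=\prod_{m\notin I}\frac{\la-\la_m}{\la-\tl_m}$ therefore satisfies $|b^I|\ge1/2$ on $U_I$. Put $\chi=\psi g/b^I$ on $U_I$. Then, by (ii),
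\begin{equation}\label{chi}
|\chi|\le C\theta,\qquad \|G_n\|\sup\nolimits_{U_I}|\chi|\le C\quad(n\in I).
\end{equation}
On $U_I$ we have
$$
\frac{\psi g}{b_\xi}=\chi\prod_{n\in I}\Big(1+\frac{\om_n\xi_n}{\la-\la_n}\Big)=\sum_{J\subset I}\chi\prod_{n\in J}\frac{\om_n\xi_n}{\la-\la_n}.
$$
The empty set contributes nothing to $\mathcal Ig$. The set $J=\{n\}$ contributes $\xi_n\chi(\la_n)G_n^\xi$, and $|\chi(\la_n)-\chi(\tl_n)|\le C|\xi_n|\sup_{U_I}|\chi|$. By (iii), \eqref{chi} and Lemma~\ref{lem:move}(b),
$$
\Big\|\sum_n\xi_n\chi(\la_n)G_n^\xi\Big\|\le\Big\|\sum_n\xi_n\chi(\tl_n)G_n^\xi\Big\|+C\sum_n|\xi_n|^2\le C\Omega.
$$
By Newton's interpolation formula, a set $J=\{n_1,\dots,n_s\}$ with $s\ge2$ contributes
$$
\xi_{n_1}\cdots\xi_{n_s}\sum_{j=1}^s\Big(\om_{n_1}\cdots\om_{n_{j-1}}\,\chi[\la_{n_1},\dots,\la_{n_j}]\Big)\Big(G^\xi\prod_{i=j}^s\frac{\om_{n_i}}{\la-\la_{n_i}}\Big),
$$
where $\chi[\dots]$ are divided differences, possibly with repeated nodes. Write them as Cauchy integrals over the boundary of $\bigcup_{n\in I}D_n(\eta/2)$. This boundary has length at most $C\om_n$, and its distance from $\la_n$ is at least $\eta\om_n/4$ for $n\in I$. So the first bracket is bounded by $C\sup_{U_I}|\chi|$. By Lemma~\ref{lem:div}, applied at most $M$ times, the second bracket has norm at most $C\|G_{n_s}^\xi\|\le C\|G_{n_s}\|$. By \eqref{chi}, all such sets $J\subset I$ together contribute at most $C\sum_{n\in I}|\xi_n|^2$ to the norm. Summing over the clusters proves \eqref{int}.

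\textbf{Step 4. Conclusion.} For small $\varepsilon$, the linear equation $h=-B^{-1}\mathcal I(1+\mathcal Nh)$ is solvable by iteration, and $\|h\|\le C\Omega$. For this $h$, the function \eqref{scalar} vanishes on $\Lambda$, and so does $\Delta^h$. For general $\xi$ with $\Omega\le\varepsilon$, apply this to the truncations of $\xi$ and let $h$ be a weak limit point of the solutions. Weak convergence implies locally uniform convergence. Hence $\Delta^h$ vanishes on $\Lambda$, and $\|h\|\le C\Omega$.

Lemma~\ref{lem:iso}(d) now gives $X\in\mathcal M_p$ that has the subspectrum $\Lambda$ and satisfies \eqref{stab}. It is unique by Lemma~\ref{lem:move}(c) and Theorem~\ref{thm:uniq}. This uniqueness proves the last assertion of the theorem for $\Omega\le\varepsilon$. For $\Omega>\varepsilon$, we have $\|X-\tX\|\le2R\le(2R/\varepsilon)\Omega$.
\end{proof}

\section{Unconditional bases and a counterexample}\label{sec:bases}

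We use the theorem of Young \cite{You}: the system biorthogonal to a complete and minimal system of exponentials in $L_2$ on an interval is complete.

\begin{lem}\label{lem:young}
If $\tL$ is exact and its terms are distinct, then $\{G_n\}$ is complete in $\E$.
\end{lem}

\begin{proof}
Real translations of $\la$ preserve $\E$, so we may assume $0\notin\tL$. Put $PW=PW_0^{2\pi}$ and $g(\rho)=G(\rho^2)/\prod_{n\le p}(\rho^2-\tl_n)$. The functions $G_1,\dots,G_p$ span a complement of $\E_0$. By \eqref{E0}, it suffices to show that the functions $g_n=\rho g/(\rho^2-\tl_n)$, $n>p$, are complete in the odd part of $PW$.

Let $u\in PW$ vanish on $Z=\{\pm\tilde\rho_n\}_{n>p}$. Since $\mathcal S$ is complete, $u$ is even. By exactness, $\rho u/(\rho^2-\tl_{p+1})$ is a multiple of $g_{p+1}$, so $u$ is a multiple of $g$. Therefore the exponentials with frequencies $Z$ (if $g\notin PW$) or $Z\cup\{0\}$ (if $g\in PW$) are complete and minimal in $L_2(-2\pi,2\pi)$. By Young's theorem, the system $\{g/(\rho-z)\}_{z\in Z}$, respectively $\{\rho g/(\rho-z)\}_{z\in Z\cup\{0\}}$, is complete in $PW$. The odd parts of its elements are multiples of the $g_n$.
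\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
1. By the proof of Theorem~\ref{thm:uniq}, $\{\delta_n/\kappa(\tl_n)\}$ is a Riesz basis in $\E^*$. Its biorthogonal system is $\{\kappa(\tl_n)G_n/G_n(\tl_n)\}$. Hence $\{G_n/\|G_n\|\}$ is a Riesz basis, and $|G_n(\tl_n)|\asymp\kappa(\tl_n)\|G_n\|$. By (P3) and Cauchy's estimates, $|G_n|\asymp\kappa\|G_n\|$ on $D_n(a)$ for small $a$. Since $Q_n=\theta|G_n|/\kappa$, we get
\begin{equation}\label{Q}
Q_n\asymp\theta\,\|G_n\|\quad\text{on }D_n(a).
\end{equation}
So (ii) is equivalent to the bound on $Q_n$, and (iii) follows from (ii). Finally, by (P3) and Lemma~\ref{lem:div},
$$
|G_n(\tl_n)|^2\sum_{m\ne n}\frac{\om_m^2}{|\tl_n-\tl_m|^2}\le C\kappa(\tl_n)^2\sum_{m\ne n}\Big\|\frac{\om_mG_n}{\la-\tl_m}\Big\|^2\le C\kappa(\tl_n)^2\|G_n\|^2.
$$
This gives \eqref{dens}, and Theorem~\ref{thm:main} applies.

2. Assume well-posedness with the two-sided estimate. Then $\|h\|\asymp\|c\|$ in \eqref{der}, so $\{\beta_nH(\tl_n)G_n\}$ is a Riesz basis in its closed span. In particular, the $\tl_n$ are distinct. By Lemma~\ref{lem:young}, this span is $\E$. Hence $\{\delta_n\}$ and $\mathcal S$ are unconditional bases. Relations \eqref{one} and \eqref{Q} give $Q_n\asymp1$.

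Conversely, the stated conditions imply well-posedness by part~1. By \eqref{point}, $|W(\la_n)|\asymp\kappa(\tl_n)|\xi_n|$. By (P3) and Cauchy's estimates, $|W(\la_n)-W(\tl_n)|\le C\|W\|\kappa(\tl_n)|\xi_n|$. For small $\Omega$, it follows that $|\xi_n|\le C|W(\tl_n)|/\kappa(\tl_n)$. The basis property then gives $\Omega\le C\|W\|\le C\|X-\tX\|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
Let $p=1$ and $\tX=(0,1,0)$, so that $\tD_0=\cos\rho\pi$ and $\tD_1=-\rho\sin\rho\pi$. For any entire function $\Theta$, put
\begin{equation}\label{fex}
f_1=\cos\rho\pi-\Theta\,\frac{\sin\rho\pi}\rho,\qquad f_2=\rho\sin\rho\pi+\Theta\cos\rho\pi.
\end{equation}
Then $\tD=\Theta$. There are no common zeros, since $f_1\cos\rho\pi+f_2\rho^{-1}\sin\rho\pi=1$.

\textbf{Step 1. The sequence.} Start from the exact sequence $\{j^2/4\}_{j\ge0}$ and fix a large $k_0$. For each $k\ge k_0$, replace the terms with $j_k<j\le j_k+k^6$ by $k^6$ copies of $\mu_k=(j_k+1)^2/4$. Every intermediate sequence is exact. We choose the indices $j_k$ inductively, with $j_{k+1}>j_k+k^6$, so that the final sequence $\tL$ is also exact.

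Fix a dense sequence in $\E^*$. Before step $k$, its first $k$ elements can be approximated within $1/k$ by combinations of the evaluations (with derivatives at repeated points) at finitely many current terms. Take $j_k$ beyond these terms. This makes $\tL$ a uniqueness sequence.

Next, start from $F_{k_0-1}=\rho^{-1}\sin2\rho\pi$, and let $F_k$ be $F_{k-1}$ with its zeros moved as in step $k$. Thus $F_k=F_{k-1}\prod_\mu\big(1+c_\mu\om(\mu)/(\la-\mu)\big)$, where $\mu$ runs over the $k^6$ replaced terms and $|c_\mu|\le k^6$. Expanding the product and using Lemma~\ref{lem:div}, we get $\|F_k-F_{k-1}\|\le C(k)\sum_\mu\|\om(\mu)F_{k-1}/(\la-\mu)\|$. This tends to zero as $j_k\to\infty$, because the series in Lemma~\ref{lem:div} converges. So we can make $F_k$ converge to a nonzero limit. The limit vanishes on $\tL\setminus\{0\}$, so $\tL$ is exact.

\textbf{Step 2. The boundary condition.} Fix $a>0$ such that the closed disks $\overline{D_n(a)}$ with different centers are disjoint. Let $n_k$ be the index of the term $j_k^2/4$, and put
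$$
\la_k'=\tl_{n_k}+\om_{n_k}/k,\qquad \mu_k'=\mu_k+k^{-4}(\la_k'-\mu_k).
$$
For large $k_0$, these points lie in the disks centered at $\tl_{n_k}$ and $\mu_k$, respectively. Let $H_0$ be an entire function whose zeros are exactly the $\mu_k'$, with multiplicities $k^6$. By repeated use of Runge's theorem, an entire function can approximate given holomorphic functions on our disks with any prescribed errors. So, for any $\gamma>0$, there is an entire multiple $H$ of $H_0$ such that
$$
\gamma2^{-k-1}\le|H|\,\|G_{n_k}\|\le\gamma2^{-k}\ \text{ on }D_{n_k}(a),\qquad |H|\,\|G_n\|\le\gamma2^{-n}\ \text{ on }D_n(a)\text{ for all other }n.
$$
Take $\Theta=GH$. On the disks, $\tau$ is bounded and $|\Theta|\le C\gamma\om$ by (P3). For small $\gamma$, we get $|f|\asymp\om$ and $\theta\asymp|H|$ there. Hence (ii) holds, and (iii) holds because $\sum\theta(\tl_n)^2\|G_n\|^2<\infty$.

\textbf{Step 3. Failure of stability.} Fix $k$. Move $\tl_{n_k}$ to $\la_k'$ and all copies of $\mu_k$ to $\mu_k'$. Then $\Omega\le C/k$. Suppose that the problem is well-posed, and let $X$ be the solution for large $k$. The new sequence is exact. With $\la_k'$ deleted, it is a subspectrum of $L(\tX)$, by the choice of $H_0$. By \eqref{equiv}, $W=c\,b\,G_{n_k}$, where $c$ is a constant and $b=\big(\frac{\la-\mu_k'}{\la-\mu_k}\big)^{k^6}$. Since $b(\la_k')=(1-k^{-4})^{k^6}\le e^{-k^2}$, relation \eqref{point} gives $|c|\ge C^{-1}k^{-1}e^{k^2}\theta(\la_k')$. By Lemma~\ref{lem:move}(a), $\|bG_{n_k}\|\ge\|G_{n_k}\|/2$ for large $k$. Hence $\|W\|\ge C^{-1}k^{-1}2^{-k}e^{k^2}\to\infty$, which contradicts \eqref{stab}.
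\end{proof}

\section{Hochstadt-Lieberman-type problem}\label{sec:hl}

Consider equation \eqref{eq} on $(0,2\pi)$ with a complex-valued $\sigma\in L_2(0,2\pi)$, the first condition in \eqref{bc}, and
$$
r_1(\la)y^{[1]}(2\pi)+r_2(\la)y(2\pi)=0.
$$
The relatively prime polynomials $r_1,r_2$ are normalized as in Section~\ref{sec:main}, with an integer $r\ge0$ in place of $p$. Describe the right half by $X^*=\big(-\sigma(2\pi-x),\pm(r_1,-r_2)\big)\in\mathcal M_r$, where the sign restores the normalization. The spectrum of this problem is that of $L(X)$ with $f_1=\Delta_0^*$ and $f_2=\Delta_1^*$, the functions $\Delta_0,\Delta_1$ constructed for $X^*$.

\begin{ip}\label{ip:hl}
Given $p$, $X^*$ and the spectrum with $d\ge0$ eigenvalues removed, find $X$.
\end{ip}

Eigenvalues are counted with multiplicities. We call the data \emph{$R$-bounded} if $X\in\mathcal B_{p,R}$, $X^*\in\mathcal B_{r,R}$, and the removed eigenvalues have moduli at most $R$.

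\begin{thm}\label{thm:hl}
\begin{enumerate}
\item The solution of Inverse Problem~\ref{ip:hl} is unique if and only if $2d\le r-p$.
\item The problem is well-posed if and only if $d=\lfloor(r-p)/2\rfloor$. For $R$-bounded data, $\varepsilon$ and $C$ depend only on $p,r,R$.
\item If $2d=r-p$, then any two $R$-bounded sets of data satisfy
$$
\|X-\tX\|\le C(p,r,R)\big(\Omega+\|X^*-\tX^*\|\big).
$$
\end{enumerate}
\end{thm}

For odd $p,r$ and simple spectra, sufficiency in parts 1 and 2 is contained in \cite[Section~7]{CB}, with constants that are not uniform. Part 3 is a non-self-adjoint counterpart, in the norms natural for singular potentials, of the theorem of \cite{BHL}.

\begin{proof}
Any data are $R$-bounded for some $R$. Constants below depend only on $p,r,d,R$. By Lemma~\ref{lem:as} and (P3),
\begin{equation}\label{sine}
\tD(\la)=\pm\rho^{p+r-1}s(2\rho\pi)+O\big(\om^{p+r-1}e^{2\pi|\tau|}(1+|\tau|)^{-1/2}\big),
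\end{equation}
where $s=\sin$ if $r-p$ is even, $s=\cos$ otherwise, and the sign depends only on $p,r$. Conditions (ii) and (iii) do not depend on a constant factor in $G$. So we let $H$ be the monic polynomial whose zeros are the removed eigenvalues, and put $G=\tD/H$. Set $\alpha=r-p-2d$. By \eqref{sine}, there is a constant $\tau_0$ such that
\begin{equation}\label{Gest}
|H|\asymp\om^{2d},\qquad|G|\asymp\om^{2p-1+\alpha}e^{2\pi|\tau|},\qquad|\tau|\ge\tau_0.
\end{equation}
Thus the points $\pm\tilde\rho_n$ lie in the strip $|\tau|<\tau_0$. By \eqref{sine} and Jensen's formula, each unit disk contains at most $C$ of them. Hence \eqref{dens} holds.

1. If $\alpha<0$, then $G\in\E$, and uniqueness fails by Theorem~\ref{thm:uniq}. Let $\alpha\ge0$, and let $F\in\E$ vanish on $\tL$. Then $F/G$ is entire of exponential type in $\rho$. By (P3), it tends to zero as $\rho\to\infty$ with $|\tau|\ge\tau_0$. The Phragm\'en-Lindel\"of principle in the strip and Liouville's theorem give $F=0$.

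2. By part 1, $\tL$ is exact precisely when $\alpha\in\{0,1\}$. This proves necessity. Let $\alpha\in\{0,1\}$. Lemma~\ref{lem:iso}(c) for the right half gives $|f|\asymp\om^re^{\pi|\tau|}$, so $\theta\le C\om^{-\alpha}$. Hence (ii) and (iii) follow once we show that
\begin{equation}\label{bes}
\Big\|\sum_nc_n\om_n^{-\alpha}G_n\Big\|\le C\Big\|\sum_nc_n\frac{\rho^\alpha\om_n^{1-\alpha}}{\rho^2-\tilde\rho_n^2}\Big\|_{L_2(\mathbb R+i(\tau_0+1))}\le C\|c\|.
\end{equation}
The first inequality follows from (P1) and \eqref{Gest}. In the second, there are at most $C$ fractions with $|\tilde\rho_n|<1$, and their norms are bounded. Every other fraction is a combination of $(\rho\pm\tilde\rho_n)^{-1}$ with bounded coefficients. By duality, it remains to check that $\sum_n|u(\pm\tilde\rho_n)|^2\le C\|u\|^2$ for $u$ in the Hardy space of the half-plane $\tau<\tau_0+1$. This follows from the mean value inequality on the unit disks centered at $\pm\tilde\rho_n$, which have bounded overlap. Now apply Theorem~\ref{thm:main}.

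3. We may assume $\Omega\le\varepsilon$. By part 2, there is $X'$ with $\|X'-\tX\|\le C\Omega\le1$ such that $\Lambda$ is a subspectrum for the pair $(X',\tX^*)$. Mark the objects of this pair by a prime, and let $G,H$ now refer to $(X,X^*)$. Then $\Delta=GH$ and $\Delta'=GH'$ with an entire $H'$. By \eqref{sine}, \eqref{Gest} and the Phragm\'en-Lindel\"of principle, $H'$ is a polynomial, and $H'/H\to1$ as $\la\to-\infty$. So $H'$ is monic of degree $d$. Therefore the pair $u=(u_0,u_1)$, where
$$
u_j=H'\Delta_j-H\Delta_j'=H(\Delta_j-\Delta_j')+(H'-H)\Delta_j,
$$
belongs to $\mathcal H_{p+2d}=\mathcal H_r$. Since $H'\Delta=H\Delta'$, we have
$$
B_{X^*}(-u_0,u_1)=f_1u_1+f_2u_0=H\big((\tilde f_1-f_1)\Delta_1'+(\tilde f_2-f_2)\Delta_0'\big).
$$
By Lemma~\ref{lem:as} and the Lipschitz continuity of $\Phi$ for the right half, the norm of this function in $E_{2r-1}^{2\pi}$ is at most $C\|X^*-\tX^*\|$. By Lemma~\ref{lem:iso}(b), the same bound holds for $\|u\|_{\mathcal H_r}$. Finally, $u_1\Delta_0-u_0\Delta_1=-H(\Delta_1'\Delta_0-\Delta_0'\Delta_1)$. Dividing by $H$ on the line $\tau=\tau_0$ and using (P1) and Lemma~\ref{lem:iso}(a), we get
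$$
\|X'-X\|\le C\|\Delta_1'\Delta_0-\Delta_0'\Delta_1\|\le C\|u\|_{\mathcal H_r}\le C\|X^*-\tX^*\|.
$$
The triangle inequality completes the proof.
\end{proof}

\begin{rem}
The proof of part 2 uses only the estimate of $G$ in \eqref{Gest}, the bound on the number of zeros in unit disks, and the bound $\theta\le C\om^{-\alpha}$ on the disks $D_n(1)$. For example, take \eqref{fex} with $\Theta=\gamma G$, $G=\rho\sin\rho\pi\cos^2(\rho\pi/2)$ and small $\gamma>0$, and let $\tL$ be the whole spectrum. These bounds hold with $p=1$ and $\alpha=0$. So Inverse Problem~\ref{ip} is well-posed here, although infinitely many eigenvalues are triple.
\end{rem}

\end{document}
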